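\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Nm}{\mathbb N}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Sm}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\omu}{\overline{\mu}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Radiative transfer with long-range interactions:\\ the exact regularity of solutions}
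\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the radiative transfer equation with wavenumbers on the unit sphere and a non-integrable collision kernel. When the collision operator has order $2\beta$, $0<\beta<1$, solutions with square integrable data are known to be infinitely differentiable. We prove that they are Gevrey of order $(1+\beta)/\beta$ in time and space, and of order $(1+3\beta)/(2\beta(1+\beta))$ in the angular variable. Both orders are optimal, and we compute the exact radii of regularity in space and in angle. In particular, solutions are in general not analytic in the angle, even when $\beta>1/2$. For an arbitrary isotropic non-integrable kernel, we obtain upper and lower bounds, with comparable exponents, for the damping of all spatial and angular frequencies. They yield a necessary and sufficient condition for instantaneous smoothing.
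\end{abstract}

\section{Introduction}

The subject of this paper is the smoothing effect of the transport equation
\begin{equation}\label{rte}
\left\{
\begin{array}{l}
\partial_t f+k\cdot\nabla_x f=\calL f,\qquad (t,x,k)\in\Rm_+\times\Rm^{d+1}\times\Sm^d,\\[1mm]
f(0,\cdot,\cdot)=f^0\in L^2(\Rm^{d+1}\times\Sm^d),\\[1mm]
\displaystyle \calL f(k)=\mathrm{p.v.}\int_{\Sm^d}F(k\cdot p)\,(f(p)-f(k))\,d\sigma(p),
\end{array}\right.
\end{equation}
where $d\ge1$, $\sigma$ is the surface measure, and $F\geq0$ is singular in the forward direction. The equation governs the energy of high frequency waves in a random medium with slowly decaying correlations. The typical singularity is
\begin{equation}\label{hypker}
\lim_{s\to1}(1-s)^{\beta+\frac d2}F(s)=F_0\in(0,\infty),\qquad \beta\in(0,1).
\end{equation}
Under \eqref{hypker}, Gomez, Pinaud and Ryzhik \cite[Theorem 3.1]{GPR} proved that $f$ is $\calC^\infty$ for $t>0$, by iterating their hypoelliptic estimate \cite{GPR1}. Alonso and Sun \cite{AS} independently obtained smoothing for a similar class of kernels. Regularity was later studied in a half-space \cite{AC} and for the stationary problem \cite{BP}; see also \cite{PS} for smooth densities of jump processes on manifolds. Two questions remain: how smooth is $f$, and what happens for other kernels?

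We answer both. Under \eqref{hypker}, and with no further assumption, the spatial frequencies larger than $R$ and the spherical harmonics of degree larger than $n$ are damped by the factors $e^{-cR^\gamma}$ and $e^{-cn^\alpha}$, where
\begin{equation}\label{exponents}
\gamma=\frac{\beta}{1+\beta},\qquad \alpha=\frac{2\beta(1+\beta)}{1+3\beta}.
\end{equation}
The exponents are optimal, and we find the sharp constant $c$ in each case. For a general kernel, we identify the logarithm of the damping factor up to dimensional constants.

The angular exponent may be unexpected, since $\alpha<\min(1,2\beta)$. Solutions that do not depend on $x$ have exponent $2\beta$. So do, in all variables, the solutions of the fractional Kolmogorov equation with velocities in the whole space \cite{MX}; see \cite{LLW} for the Gevrey theory of the Boltzmann equation. Here is a heuristic explanation of \eqref{exponents}. At a spatial frequency $\xi$ of modulus $r$, the function $k\cdot\xi$ has two critical points on the sphere. The least damped modes concentrate at a distance $\ell$ from them, with $\ell^{-2\beta}=r\ell^2$, and decay like $e^{-ctr^\gamma}$. Their component of degree $n\gg1/\ell$ is a tunneling tail of size $\exp(-cn^{1+\beta}r^{-1/2})$. The product of the two factors is largest when $r^\gamma$ is of order $n^\alpha$.

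The closest quantitative results concern the spatial frequency, and are often phrased in terms of enhanced dissipation. For second order diffusion on the sphere, the rate $r^{1/2}$ appears in the work of Coti Zelati, Dietert and G\'erard-Varet \cite{CDG}, and in that of Loher, Mooney and Mouhot \cite{LMM}, who deduce spatial Gevrey regularity of order two. For planar shear flows with nondegenerate critical points and fractional dissipation, decay at the rate $cr^\gamma$ was proved by Niu, Shi and Wang \cite{NSW}, after an almost sharp result of He \cite{He}. The exponent $\gamma$ is therefore the one that this literature predicts. To our knowledge, the angular exponent, the exact radii and the two-sided bounds for general kernels are new.

Several of our tools are borrowed. We estimate the resolvent by testing with a regularized sign of the potential, as in \cite{Wei,NSW}, and we pass to the semigroup by a Plancherel argument in the spirit of \cite{HS,Wei}. Tunneling is controlled by the conjugation method of Combes and Thomas \cite{CT}, applied to the degree of the spherical harmonics. The sharp spatial constant comes from a harmonic approximation and a complex dilation \cite{AgC}, as for Schr\"odinger operators with imaginary potentials \cite{GGN,ABM}. For the lower bounds, we continue the spatial frequency to imaginary values. The problem then becomes self-adjoint and positivity preserving, and the Poisson inequality carries the information back to real frequencies with no loss in the leading constant.

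Section \ref{prelim} contains the notation and the assumptions, and Section \ref{res} the results. Theorem \ref{th1} deals with general kernels, Theorem \ref{th2} with the exact asymptotics under \eqref{hypker}, and Theorem \ref{th3} with the regularity of solutions. They are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}.

\section{Preliminaries}\label{prelim}

\paragraph{Notation.} Functions are complex valued. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Sm^d)$, $\|\cdot\|$ for $L^2$ norms and operator norms, and $\Delta_d$ for the Laplace--Beltrami operator. The orthogonal projection onto the spherical harmonics of degree \emph{at least} $n$ is $\Pi_n$. The first coordinate of $k$ is $k_1$, and $W=1-k_1$.

The space $L^2(\Sm^d)$ is an orthogonal sum of \emph{sectors}, obtained by fixing a spherical harmonic of some degree $l$ in the last $d$ variables. (If $d=1$, these are the even functions, $l=0$, and the odd functions, $l=1$.) Each sector has an orthonormal basis $(Y_j)_{j\ge l}$, with $Y_j$ of degree $j$. The recurrence for the Gegenbauer polynomials \cite[Section 4.7]{Sz} reads
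\begin{equation}\label{jacobi}
k_1Y_j=a_jY_{j+1}+a_{j-1}Y_{j-1},\qquad a_j=\sqrt{(1-q_j)q_{j+1}},\qquad q_j=\frac{j-l}{2j+d-1},
\end{equation}
with $q_l=a_{l-1}=0$. In the zonal sector $l=0$, we have $a_j>0$ and $a_j=\frac12+O(j^{-2})$.

\paragraph{The collision kernel.} Let $\calM_\theta u(k)$ be the mean of $u$ over $\{p\in\Sm^d:k\cdot p=\cos\theta\}$. We consider all operators
\begin{equation}\label{hypnu}
L=-\calL=\int_{(0,\pi]}(1-\calM_\theta)\,d\nu(\theta),\qquad \int\theta^2d\nu<\infty,\qquad \nu((0,\pi])=\infty,
\end{equation}
where $\nu$ is a positive measure. A kernel $F$ corresponds to $d\nu=\sigma(\Sm^{d-1})F(\cos\theta)\sin^{d-1}\theta\,d\theta$. The first condition makes $L$ well defined on smooth functions, and the second says that the kernel is not integrable. We assume \eqref{hypnu} throughout. It holds for the kernels of \cite{GPR}.

We regard $L$ as the self-adjoint operator which multiplies the harmonics of degree $n$ by
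$$
\mu_n=\int(1-P_n(\cos\theta))\,d\nu(\theta),
$$
where $P_n$ is the zonal polynomial of degree $n$ with $P_n(1)=1$. We put $\umu_n=\inf_{j\ge n}\mu_j$ and $\omu_n=\max_{j\le n}\mu_j$. The form of $L$ is $\calQ=\int D_\theta\,d\nu(\theta)$, where
$$
D_\theta(u,v)=\langle(1-\calM_\theta)u,v\rangle=\frac12\iint(u(p)-u(k))\overline{(v(p)-v(k))}\,\calM_\theta(k,dp)\,d\sigma(k).
$$
We abbreviate $\calQ(u)=\calQ(u,u)$ and $D_\theta(u)=D_\theta(u,u)$.

The strength of the singularity is measured by
$$
\Psi(m)=\int\min(1,m^2\theta^2)\,d\nu(\theta),\qquad m\ge0 .
$$
This is an increasing homeomorphism of $[0,\infty)$, with $\Psi(2m)\le4\Psi(m)$ and $\Psi(m)=o(m^2)$ at infinity. We define a second increasing homeomorphism $\Lambda$, and a sequence $\Theta_t$, by
\begin{equation}\label{defLambda}
\Lambda\big(m^2\Psi(m)\big)=\Psi(m),\qquad
\Theta_t(n)=\inf_{r>0}\Big\{t\Lambda(r)+n\sqrt{\Psi(n)/r}\Big\}.
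\end{equation}
Note that $\Lambda(r)=o(\sqrt r)$. The choices $r=n^2\Psi(n)$ and $r=n^2$ give
\begin{equation}\label{Theta}
\Theta_t(n)\le t\Psi(n)+1,\qquad \Theta_t(n)=o(n)\quad\text{as }n\to\infty.
\end{equation}

\paragraph{The semigroup.} The solution of \eqref{rte} is $f(t)=T_tf^0$, where the contraction semigroup $T_t$ is given, after a Fourier transform in $x$, by
$$
\widehat{T_tf^0}(\xi,\cdot)=e^{-t(L+i\xi\cdot k)}\hat f^0(\xi,\cdot).
$$
It is a weak solution, so under \eqref{hypker} it is the unique weak solution of \cite{GPR}. For $R\ge0$ and $n\in\Nm=\{0,1,\dots\}$, we study the damping factor
\begin{equation}\label{defN}
\calN_t(R,n)=\big\|\one_{\{|D_x|>R\}}\Pi_nT_t\big\|=\sup_{r>R}\big\|\Pi_ne^{-tH_r}\big\|,\qquad H_r=L+irk_1 .
\end{equation}
The second equality follows from Plancherel's theorem, rotation invariance and continuity in $r$.

\section{Main results}\label{res}

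\paragraph{General kernels.} The first result assumes nothing beyond \eqref{hypnu}.

\begin{theorem}[Two-sided bounds]\label{th1}
Let
$$
\calI_t(R,n)=t\Lambda(R)+\min\{\Theta_t(n),\,t\umu_n\}.
$$
There are $c,C>0$ depending only on $d$, and for each $T>0$ a constant $M=M(d,\nu,T)$, such that
$$
M^{-1}e^{-C\,\calI_t(R,n)}\le\calN_t(R,n)\le Me^{-c\,\calI_t(R,n)}
$$
for all $t\in(0,T]$, $R\ge0$ and $n\in\Nm$. If $d\ge2$, the minimum may be replaced by $\Theta_t(n)$.
\end{theorem}

Since $\Theta_t(n)=o(n)$, the operator $e^{\eps(-\Delta_d)^{1/2}}T_t$ is unbounded for all $\eps,t>0$, however singular the kernel is.

\paragraph{Exact asymptotics.} Suppose now that \eqref{hypker} holds. Set
$$
\mathfrak a=2^{\beta+\frac d2}F_0\int_{\Rm^d}\frac{1-\cos y_1}{|y|^{d+2\beta}}\,dy,
$$
so that $\mu_n\sim\mathfrak an^{2\beta}$. Let $E>0$ be the lowest eigenvalue of $\mathfrak a(-\Delta)^\beta+|y|^2/2$ on $L^2(\Rm^d)$, and let
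$$
\kappa_1=E\cos\frac{\pi\gamma}2,\qquad \kappa_2=\frac{\sqrt{\mathfrak a}}{1+\beta}.
$$

\begin{theorem}[Exact damping]\label{th2}
Assume \eqref{hypker}. For every $t>0$, as $R+n\to\infty$,
$$
-\log\calN_t(R,n)=(1+o(1))\inf_{r>R}\Big\{\kappa_1t\,r^{\gamma}+\kappa_2\frac{n^{1+\beta}}{\sqrt r}\Big\}.
$$
In particular, $-\log\calN_t(R,0)\sim\kappa_1tR^\gamma$ and $-\log\calN_t(0,n)\sim\varrho(t)n^\alpha$, where
$$
\varrho(t)=\frac{1+3\beta}{1+\beta}\Big(\frac{\mathfrak a}{4\beta^2}\Big)^{\frac{\beta}{1+3\beta}}(\kappa_1t)^{\frac{1+\beta}{1+3\beta}}.
$$
\end{theorem}

Thus $e^{s|D_x|^\gamma}T_t$ is bounded on $L^2$ for $s<\kappa_1t$ and unbounded for $s>\kappa_1t$. Likewise, $e^{s(-\Delta_d)^{\alpha/2}}T_t$ is bounded for $s<\varrho(t)$ and unbounded for $s>\varrho(t)$. In this sense $\kappa_1t$ and $\varrho(t)$ are the exact radii of regularity.

\paragraph{Regularity.} We finally express these bounds in terms of derivatives.

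\begin{theorem}[Optimal regularity]\label{th3}
\leavevmode
\begin{itemize}
\item[(i)] The solution of \eqref{rte} belongs to $\calC^\infty((0,\infty)\times\Rm^{d+1}\times\Sm^d)$ for every $f^0\in L^2$ if and only if $\mu_n/\log n\to\infty$.
\item[(ii)] Assume \eqref{hypker}. For each $t_0>0$ there is $M$ such that, for all $t\ge t_0$ and $j,m,l\in\Nm$,
$$
\big\|\partial_t^j|D_x|^m(-\Delta_d)^{l/2}f(t)\big\|\le M^{1+j+m+l}\,(j!\,m!)^{\frac{1+\beta}\beta}\,(l!)^{\frac{1+3\beta}{2\beta(1+\beta)}}\,\|f^0\|.
$$
\item[(iii)] Neither order in (ii) can be lowered, even locally in $x$. Precisely, fix $t>0$. For all $f^0$ in a dense $G_\delta$ subset of $L^2$, there are no ball $B\subset\Rm^{d+1}$ and constants $M,s>0$ such that
\begin{equation}\label{locgev}
\|D^mf(t)\|_{L^2(B\times\Sm^d)}\le M^{1+m}(m!)^s\qquad\text{for all }m\in\Nm,
\end{equation}
either with $D=\partial_{x_1}$ and $s<1/\gamma$, or with $D=(-\Delta_d)^{1/2}$ and $s<1/\alpha$.
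\end{itemize}
\end{theorem}

The condition in (i) is the spherical form of the Hartman--Wintner condition \cite{HW}. For $d\ge2$ it is equivalent to $\Psi(m)/\log m\to\infty$, by Lemma \ref{lemL} below. For $\beta=1/2$, which is the forward-peaked limit of Henyey--Greenstein scattering \cite{AS}, the Gevrey orders are $3$ in $(t,x)$ and $5/3$ in $k$.

\section{Proof of Theorem \ref{th1}}\label{proof1}

We first estimate the resolvent of $H_r$, and deduce an upper bound for $\Pi_ne^{-tH_r}$. We then set up the lower bound. Both are given in a form that is precise enough for Theorem \ref{th2}. In this section $c$ and $C$ depend only on $d$, and subscripts indicate any further dependence.

\subsection{Step 0: the eigenvalues of $\calL$}

\begin{lemma}\label{lemL}
For all $i,j\in\Nm$, and all $n$ larger than a constant depending on $d$ and $\nu$:
\begin{itemize}
\item[(i)] $\mu_j\le C\Psi(j)$, and $\mu_n\ge c\Psi(n)$ if $d\ge2$;
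\item[(ii)] $\mu_{i+j}\le C(\mu_i+\Psi(j))+C_\nu$;
\item[(iii)] $\mu_j\ge c\,\umu_n$ if $j\ge n/2$;
\item[(iv)] at least $cn$ integers $j\in[n/2,n)$ satisfy $\min(\mu_j,\mu_{j+1})\ge c\Psi(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\ge1$, let $y(\theta)=P_n(\cos\theta)$ and $\lambda_n=n(n+d-1)$. Then $|y|\le1$ and
$$
-y'(\theta)=\lambda_n\sin^{1-d}\theta\int_0^\theta y(s)\sin^{d-1}s\,ds .
$$
Hence $1-y\le\lambda_n\theta^2/2$ on $[0,\pi/2]$, which gives the upper bound in (i). For $\theta\le\lambda_n^{-1/2}$ we get $y\ge1/2$, and then $-y'\ge c\lambda_n\theta$. Moreover,
$$
(y^2+y'^2/\lambda_n)'=-2(d-1)\cot\theta\;y'^2/\lambda_n.
$$
If $d\ge2$, it follows that $y^2\le1-c\min(1,n^2\theta^2)$ on $[0,\pi/2]$. So $\mu_n\ge c(\Psi(n)-\nu((\pi/2,\pi]))$, which completes (i). For $d\ge2$, items (ii)--(iv) follow from (i) and $\Psi(2m)\le4\Psi(m)$.

Let $d=1$. Then $\sqrt{\mu_j}=\sqrt2\,\|\sin(j\theta/2)\|_{L^2(\nu)}$, so that $\sqrt{\mu_{|i\pm j|}}\le\sqrt{\mu_i}+\sqrt{\mu_j}$. This gives (ii), and also (iii) because $4\mu_j\ge\mu_{2j}$. The mean of $\cos j\theta$ over the $N\geq2$ integers of $[n/2,n)$ is at most
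$$
\frac{|\sin(N\theta/2)|}{N\sin(\theta/2)}\le1-c\min(1,n^2\theta^2).
$$
The mean of $\mu_j$ over these integers is therefore at least $c\Psi(n)$. Since each $\mu_j$ is at most $C\Psi(n)$, a fixed proportion of them exceed $c\Psi(n)/2$. Item (iv) follows from $|\sqrt{\mu_{j+1}}-\sqrt{\mu_j}|\le\sqrt{\mu_1}$.
\end{proof}

\subsection{Step 1: the resolvent}

The numerical range and the spectrum of $H_r$ lie in $\{\Re z\ge0,\ |\Im z|\le r\}$. The adjoint of $H_r$ is its complex conjugate, so $H_r-z$ is invertible as soon as it is bounded from below. The next estimate improves as $\Im z$ moves from the critical values $\pm r$ towards $0$. This gain is essential for the angular regularity.

\begin{proposition}\label{propres}
There are $c_0=c_0(d)\in(0,1]$ and $\rho_0=\rho_0(d,\nu)$ with the following property. Let $r>0$, $\tau\in\Rm$, $w=(r-|\tau|)_+$ and $\rho\ge\rho_0$, and suppose that
\begin{equation}\label{cond}
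r\Big(1+\frac w{\Lambda(\rho)}\Big)\ge\rho .
\end{equation}
Then $\|(H_r-z)^{-1}\|\le(c_0\Lambda(\rho))^{-1}$ whenever $\Im z=\tau$ and $\Re z\le c_0\Lambda(\rho)$.
\end{proposition}

\begin{proof}
Increasing $\rho$, we may assume equality in \eqref{cond}. Write $\Lambda=\Lambda(\rho)=\Psi(m)$. Then $\rho=m^2\Lambda$ and
$$
r(w+\Lambda)=m^2\Lambda^2 .
$$
Both $m$ and $\Lambda$ are large if $\rho_0$ is large. Let $V=rk_1-\tau$, let $u$ be a unit vector in the domain of $L$, and let $\eps=\|(L+iV)u\|$. It suffices to show that $\eps\ge2c_0\Lambda$: the triangle inequality then covers $|\Re z|\le c_0\Lambda$, and accretivity covers $\Re z<-c_0\Lambda$. Note that $\calQ(u)\le\eps$.

On the set $B=\{|V|\le\Lambda\}$ we have $w-\Lambda\le r(1-|k_1|)\le w+\Lambda$, and therefore
\begin{equation}\label{band}
r(w-\Lambda)\le r^2(1-k_1^2)=|\nabla V|^2\le2m^2\Lambda^2 .
\end{equation}
Hence $\chi=\max(-1,\min(1,V/\Lambda))$ satisfies $|\chi(p)-\chi(k)|\le2\min(1,m\theta)$ when $k\cdot p=\cos\theta$. Write
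$$
(\chi u)(p)-(\chi u)(k)=\chi(p)(u(p)-u(k))+u(k)(\chi(p)-\chi(k)).
$$
This shows that $\chi u$ is in the form domain. The first term gives a real contribution to $\calQ(u,\chi u)$, so $|\Im\calQ(u,\chi u)|\le(2\Psi(m)\calQ(u))^{1/2}$. Taking the imaginary part of $\langle(L+iV)u,\chi u\rangle$, we obtain
\begin{equation}\label{off}
\Lambda\|\one_{B^c}u\|^2\le\eps+\sqrt{2\eps\Lambda}.
\end{equation}

We next show that collisions move mass out of $B$. Let $\delta=A/m\le\pi/4$, with $A$ a large absolute constant. Take $k\in B$, $\theta\in[\delta,\pi/2]$, and $p=k\cos\theta+\omega\sin\theta$, where $\omega$ is uniformly distributed on the unit sphere of $k^\perp$. With probability at least $c_d>0$, we have $\omega_1k_1\le0$ and $|\omega_1|\ge\frac12\sqrt{1-k_1^2}$. In that case
$$
|V(p)-V(k)|\ge r(1-\cos\theta)|k_1|+\frac r2\sin\theta\sqrt{1-k_1^2}\ge\frac r{20}\Big(\delta^2+\delta\sqrt{1-k_1^2}\Big).
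$$
If $w\le2\Lambda$, then $r\delta^2\ge A^2\Lambda/3$. If $w\ge2\Lambda$, then $r\delta\sqrt{1-k_1^2}\ge A\Lambda/\sqrt3$ by \eqref{band}. So $p\notin B$ when $A$ is large. By Schur's test, $\|\one_B\calM_\theta\one_B\|\le1-c_d$, whence
$$
c_d\|\one_Bu\|^2\le D_\theta(\one_Bu)\le2D_\theta(u)+4\|\one_{B^c}u\|^2,\qquad\theta\in[\delta,\pi/2].
$$

If $\|\one_{B^c}u\|^2\ge c_d/10$, then \eqref{off} gives $\eps\ge c\Lambda$. Otherwise $D_\theta(u)\ge c_d/4$ on $[\delta,\pi/2]$. The geodesic flow preserves the measure on the unit tangent bundle, so the triangle inequality gives $D_{j\theta}(u)\le j^2D_\theta(u)$. Using this with $j=\lceil\delta/\theta\rceil$ for $\theta<\delta$, we find $D_\theta(u)\ge c\min(1,m^2\theta^2)$ on $(0,\pi/2]$. Thus
$$
\eps\ge\calQ(u)\ge c\big(\Psi(m)-\nu((\pi/2,\pi])\big)\ge c\Lambda/2 .\qedhere
$$
\end{proof}

\subsection{Step 2: tunneling to high degrees}

The following lemma lets us integrate resolvents over long segments without losing powers of $r$.

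\begin{lemma}\label{hardy}
Let $A$ be a closed, densely defined operator whose spectrum and numerical range lie in a closed half-plane. Let $\Sigma$ be a segment at distance at least $h>0$ from this half-plane. Then
$$
\int_\Sigma\Big(\|(A-z)^{-1}u\|^2+\|(A^*-\bar z)^{-1}u\|^2\Big)|dz|\le\frac Ch\|u\|^2 .
$$
\end{lemma}

\begin{proof}
After a rigid motion, the half-plane is $\{\Re z\ge h/2\}$ and $\Sigma\subset\{\Re z<0\}$. Then $\|e^{-sA}\|\le e^{-sh/2}$. By Plancherel's theorem, $(A-z)^{-1}u=\int_0^\infty e^{sz}e^{-sA}u\,ds$ belongs to the Hardy space $H^2$ of the left half-plane, with squared norm at most $C\|u\|^2/h$. Carleson's theorem \cite[Chapter II]{Ga} states that $H^2$ embeds in $L^2$ of any measure which gives to each square resting on the boundary a mass at most a constant times its side, with a bound depending only on that constant. Arc length on $\Sigma$ is such a measure, and we apply the theorem to each coordinate. The adjoint is treated in the same way.
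\end{proof}

For $h>0$, let $j_0(h)\le\infty$ be the least $j$ such that $\umu_j\ge3h$. We define
$$
\calA_n(h,r)=\sum_{j_0(h)\le j<n}\arsinh\sqrt{\frac{\min(\mu_j,\mu_{j+1})-3h}{r}} .
$$

\begin{proposition}\label{propup}
Let $t,r>0$, $\rho\ge\rho_0$, $\Lambda=\Lambda(\rho)$, and suppose $h\ge\Lambda\ge1/t$.
\begin{itemize}
\item[(i)] If $r\ge\rho$, then $\|e^{-tH_r}\|\le Cth\,e^{-c_0t\Lambda}$.
\item[(ii)] Let $r<\rho$, and let $\lambda\in[-1/t,c_0\Lambda)$ be such that $\|(H_r-z)^{-1}\|\le t$ for $\Re z\le\lambda$. Then, with $r_*=\max(r,\rho\Lambda/h)$,
$$
\|\Pi_ne^{-tH_r}\|\le Cth\Big(e^{-c_0t\Lambda}+e^{-t\lambda-\calA_n(h,r_*)}\Big).
$$
The value $\lambda=-1/t$ is always admissible.
\end{itemize}
\end{proposition}

\begin{proof}
Write $H=H_r$, $K=(3h-L)_+$ and $H'=H+K$. Then $\|K\|\le3h$, and the spectrum and numerical range of $H'$ lie in $\{\Re z\ge3h,\ |\Im z|\le r\}$. In particular $\|e^{-tH'}\|\le e^{-3th}$.

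\emph{The contour.} In case (i), let $\Omega=\{\Re z\ge c_0\Lambda,\ |\Im z|\le r+\Lambda\}$. In case (ii), add to this half-strip the two rectangles
$$
\Omega_\pm=\{\lambda\le\Re z\le c_0\Lambda,\ \tau_*\le\pm\Im z\le r+\Lambda\},\qquad\tau_*=\Big(r-\frac{\Lambda(\rho-r)}r\Big)_+ .
$$
They merge if $\tau_*=0$. Condition \eqref{cond} holds for all $\tau$ in case (i), and for $|\tau|\le\tau_*$ in case (ii) if $\tau_*>0$. By Proposition \ref{propres} and the hypothesis on $\lambda$, we therefore have $\|(H-z)^{-1}\|\le Ct$ on $\partial\Omega$ and outside $\Omega$. With a suitable orientation,
\begin{equation}\label{dunford}
e^{-tH}=e^{-tH'}+\frac1{2\pi i}\int_{\partial\Omega}e^{-tz}(H'-z)^{-1}K(H-z)^{-1}dz .
\end{equation}
On the two half-lines $\{\Re z\ge c_0\Lambda,\ |\Im z|=r+\Lambda\}$, both resolvents are bounded by $1/\Lambda\le t$. These contribute at most $Cth\,e^{-c_0t\Lambda}$.

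The rest of $\partial\Omega$ consists of at most seven segments $\Sigma$, all in $\{\Re z\le\Lambda\}$. The identity
$$
(H-z)^{-1}=\big(1+2\Lambda(H-z)^{-1}\big)(H+2\Lambda-z)^{-1}
$$
and Lemma \ref{hardy} for $H+2\Lambda$ give
\begin{equation}\label{L2res}
\int_\Sigma\|(H-z)^{-1}u\|^2|dz|\le Ct^2h\|u\|^2 .
\end{equation}
For the vertical segment in $\{\Re z=c_0\Lambda\}$, we pair \eqref{dunford} with two unit vectors and use the Cauchy--Schwarz inequality, \eqref{L2res}, and Lemma \ref{hardy} for $H'$. Its contribution is again at most $Cth\,e^{-c_0t\Lambda}$. This proves (i). In case (ii), the remaining segments lie in $\Omega_+$ or $\Omega_-$.

\emph{The weight.} Let $\delta_j$ be the term of index $j$ in the sum $\calA=\calA_n(h,r_*)$, and let $\delta_j=0$ for all other $j$. Let $\phi$ be the bounded operator which multiplies the harmonics of degree $j$ by $\sum_{i<j}\delta_i$, and let $H'_\phi=e^\phi H'e^{-\phi}$. Since $e^\phi K=K$ and $\Pi_ne^{-\phi}=e^{-\calA}\Pi_n$,
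\begin{equation}\label{conj}
\Pi_n(H'-z)^{-1}K=e^{-\calA}\,\Pi_n(H'_\phi-z)^{-1}K .
\end{equation}

We locate the numerical range of $H'_\phi$ one sector at a time. For $v=\sum v_jY_j$, put $v_j^+=\sqrt{1-q_j}\,v_j$ and $v_j^-=\sqrt{q_{j+1}}\,v_{j+1}$. Let $\mu_j'=\max(\mu_j,3h)$. Then $\|v\|^2=\sum(|v_j^+|^2+|v_j^-|^2)$, and by \eqref{jacobi},
$$
\langle H'_\phi v,v\rangle=\sum_j\Big(\mu_j'|v_j^+|^2+\mu'_{j+1}|v_j^-|^2+ir\big(e^{\delta_j}Z_j+e^{-\delta_j}\bar Z_j\big)\Big),\qquad Z_j=v_j^+\overline{v_j^-}.
$$
Let $\eps=r/r_*\in(0,1]$. We have
$$
\Re\big[(1+i\eps)\,i\,(e^\delta Z+e^{-\delta}\bar Z)\big]=2\Re\big[(i\sinh\delta-\eps\cosh\delta)Z\big]
$$
and
$$
|i\sinh\delta-\eps\cosh\delta|=\sqrt{\eps^2+(1+\eps^2)\sinh^2\delta}\le\eps+\eps^{-1}\sinh^2\delta .
$$
By construction, $r_*\sinh^2\delta_j\le\min(\mu_j',\mu'_{j+1})-3h$ for every $j$. Consequently,
$$
\Re\big[(1+i\eps)\langle H'_\phi v,v\rangle\big]\ge(3h-\eps r)\|v\|^2 .
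$$
The half-plane $\{\Re z-\eps\Im z\ge3h-\eps r\}$ thus contains the numerical range of $H'_\phi$. It also contains its spectrum, which is that of $H'$.

For $z\in\Omega_+$, we have $\Re z\le h$ and $\eps(r-\Im z)\le\eps\Lambda\rho/r\le h$. So $\Omega_+$ is at distance at least $h/\sqrt2$ from this half-plane. The same holds for $\Omega_-$, with $1-i\eps$ in place of $1+i\eps$. By \eqref{conj}, \eqref{L2res} and Lemma \ref{hardy} for $H'_\phi$, each remaining segment contributes at most $Cth\,e^{-t\lambda-\calA}$ to $\Pi_ne^{-tH}$.
\end{proof}

\subsection{Step 3: imaginary frequencies}

For $b>0$, let $S_n(b)=\|\Pi_ne^{-t(L+bW)}\|$. We denote by $dP(s)=\frac2\pi\frac{ds}{1+s^2}$ the Poisson measure on $(0,\infty)$.

\begin{lemma}\label{poisson}
For every $b>0$,
\begin{equation}\label{eqpoisson}
\int_0^\infty\big(-\log\|\Pi_ne^{-tH_{bs}}\|\big)\,dP(s)\le-\log S_n(b).
\end{equation}
In particular, $\calN_t(R,n)\ge S_n(b)^2$ whenever $b\ge R$.
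\end{lemma}

\begin{proof}
For unit vectors $u,v$, the function $g(\zeta)=\langle\Pi_ne^{-t(L+\zeta W)}u,v\rangle$ is entire. Since $W\ge0$, it is bounded by $1$ on $\{\Re\zeta\ge0\}$. The Poisson inequality for bounded holomorphic functions \cite[Chapter II]{Ga} gives
$$
\log|g(b)|\le\frac1\pi\int_\Rm\log|g(ibs)|\,\frac{ds}{1+s^2}.
$$
Now $L-irW=H_r-ir$, and $L+irW$ is its complex conjugate. Hence $|g(\pm ir)|\le\|\Pi_ne^{-tH_r}\|$, and the supremum over $u,v$ yields \eqref{eqpoisson}. The last assertion holds because the integrand is non-negative and $P((1,\infty))=1/2$.
\end{proof}

To bound $S_n(b)$ from below we work in the zonal sector. Let $\calJ\subset\Nm$ be a finite interval, and let $E_\calJ(b)\ge0$ be the lowest eigenvalue of the compression of $L+bW$ to the span of $(Y_j)_{j\in\calJ}$. This matrix is tridiagonal with negative off-diagonal entries. By the Perron--Frobenius theorem, it has a unit ground state $v=\sum_{j\in\calJ}v_jY_j$ with all $v_j>0$.

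\begin{lemma}\label{perron}
We have $S_n(b)\ge e^{-tE_\calJ(b)}\|\Pi_nv\|$. Moreover, for $i\le j\le j'$ in $\calJ$,
\begin{equation}\label{harnack}
v_i\le v_j\,\frac{j'-i+1}{j'-j+1}\Big(\frac{j+1}{i+1}\Big)^C\exp\Big((j-i)\sqrt{2\omu_{j'}/b}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The Duhamel series in powers of $bk_1$ shows that $e^{-t(L+bW)}$ has non-negative entries in the basis $(Y_j)$. The vector $(E_\calJ(b)-L-bW)v$ also has non-negative entries. So the entries of $e^{tE_\calJ(b)}e^{-t(L+bW)}v$ are nondecreasing in $t$, which gives the first claim.

For $i<l\le j'$, with $v$ extended by zero, the eigenvalue equation gives
$$
a_{l-1}v_{l-1}+a_lv_{l+1}\le(1+\mu_l/b)v_l.
$$
Since $a_l>0$ and $a_l=\frac12+O(l^{-2})$, we deduce
$$
v_{l-1}+v_{l+1}\le2(1+Cl^{-2})(1+\mu_l/b)v_l\le2\cosh(\omega_l)\,v_l,\qquad\omega_l=\sqrt{2\omu_{j'}/b}+\sqrt{2C}/l .
$$
We claim that
$$
\frac{v_{l-1}}{v_l}\le e^{\omega_l}\,\frac{j'-l+2}{j'-l+1}.
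$$
This is clear for $l=j'$. If it holds for $l+1$, then, because $\omega_{l+1}\le\omega_l$,
$$
\frac{v_{l-1}}{v_l}\le e^{\omega_l}+e^{-\omega_l}-e^{-\omega_l}\frac{j'-l}{j'-l+1}\le e^{\omega_l}\Big(1+\frac1{j'-l+1}\Big).
$$
The claim follows by induction, and its product over $i<l\le j$ gives \eqref{harnack}.
\end{proof}

\subsection{Step 4: conclusion}

\paragraph{Upper bound.} Since $\calN_t(R,n)^2\le\calN_t(R,0)\calN_t(0,n)$, we may treat $R$ and $n$ separately. If $R\ge\rho_0$ and $t\Lambda(R)\ge1$, Proposition \ref{propup}(i) with $\rho=R$ and $h=\Lambda(R)$ gives $\calN_t(R,0)\le Ce^{-ct\Lambda(R)}$. Otherwise $t\Lambda(R)\le C_{\nu,T}$, and the bound $\calN_t\le1$ suffices.

Let $g=\min\{\Theta_t(n),t\umu_n\}$. For the same reason, we may assume that $g$ exceeds any prescribed constant $C_{\nu,T}$. Then $n$ is large, because $g\le CT\Psi(n)$. By \eqref{Theta}, $g\le\Theta_T(n)\le n$. Define $\rho$ and $h$ by
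$$
h=\Lambda(\rho)=\eta g/t,
$$
where $\eta=\eta(d)\le1/2$ is small. Then $\rho\ge\rho_0$, $th\ge1$, and $h\le\eta\umu_n\le C\eta\Psi(n)$. The definition of $\Theta_t$ gives $n\sqrt{\Psi(n)/\rho}\ge g/2$. By Lemma \ref{lemL}(iii) and (iv),
$$
\calA_n(h,\rho)\ge cn\arsinh\big(c\sqrt{\Psi(n)/\rho}\big)\ge cn\arsinh\frac{cg}{2n}\ge c'g .
$$
We apply Proposition \ref{propup}(i) for $r\ge\rho$, and (ii) with $\lambda=-1/t$ and $r_*=\rho$ for $r<\rho$. This yields $\calN_t(0,n)\le Ce^{-cg}$.

\paragraph{Lower bound.} Let $b=m^2\Psi(m)$ with $m\ge1$, and let $N=\lceil m\rceil$. For $i\ge0$, consider the zonal function $\psi$ with coefficients $\psi_j=(N-|j-i-2N|)_+$. We have
$$
b\langle W\psi,\psi\rangle=\frac b2\sum_j(\psi_{j+1}-\psi_j)^2+b\sum_j(1-2a_j)\psi_j\psi_{j+1}\le\frac{Cb}{N^2}\|\psi\|^2\le C\Lambda(b)\|\psi\|^2 .
$$
We use this trial function twice.

First, take any $i\ge n$ and $\calJ=\{i+N,\dots,i+3N\}$. Then $\Pi_nv=v$, and Lemma \ref{lemL}(ii) gives $E_\calJ(b)\le C(\mu_i+\Lambda(b))+C_\nu$.

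Second, take $i=0$ and $\calJ=\{N,\dots,3\max(n,N)\}$, so that $E_\calJ(b)\le C\Lambda(b)$. If $n\le N$, then $\Pi_nv=v$. If $n>N$, then $n/m\le n\sqrt{\Psi(n)/b}$, and \eqref{harnack} with $j'=3n$ gives
$$
v_l\le3v_{l+n}(1+n/m)^Ce^{Cn\sqrt{\Psi(n)/b}}\le3v_{l+n}e^{C'n\sqrt{\Psi(n)/b}},\qquad N\le l<n.
$$
Summing the squares, we get $\|\Pi_nv\|\ge\frac14e^{-C'n\sqrt{\Psi(n)/b}}$.

By Lemma \ref{perron}, we conclude that for all $b\ge\Psi(1)$,
$$
-\log S_n(b)\le Ct\Lambda(b)+C\min\big\{n\sqrt{\Psi(n)/b},\,t\umu_n\big\}+C_{\nu,T}.
$$
We insert $b=\max(R,r,\Psi(1))$ in Lemma \ref{poisson}, use $\Lambda(b)\le\Lambda(R)+\Lambda(r)+C_\nu$, and take the infimum over $r>0$. This gives $-\log\calN_t(R,n)\le C\calI_t(R,n)+C_{\nu,T}$.

Finally, if $d\ge2$, then $\Theta_t(n)\le Ct\umu_n+C_{\nu,T}$ by \eqref{Theta} and Lemma \ref{lemL}(i). This proves the last assertion of the theorem.\qed

\section{Proof of Theorem \ref{th2}}\label{proof2}

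We assume \eqref{hypker} and fix $t>0$. Constants may now depend on $F$ and $t$. We first locate the edge of the spectrum of $H_r$. The upper bound on $\calN_t$ then follows from Proposition \ref{propup}, and Lemma \ref{poisson} shows that it is attained.

\paragraph{Step 1: the model operator.} As $\theta\to0$, the density of $\nu$ is equivalent to $\sigma(\Sm^{d-1})2^{\beta+d/2}F_0\theta^{-1-2\beta}$. Hence $\Psi(m)\asymp m^{2\beta}$ and $\Lambda(r)\asymp r^\gamma$ at infinity. By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, $P_n(\cos(s/n))$ tends to the mean of $\cos(s\omega_1)$ over $\omega\in\Sm^{d-1}$. The bound $1-P_n(\cos\theta)\le C\min(1,n^2\theta^2)$ and dominated convergence then give $\mu_n\sim\mathfrak an^{2\beta}$.

Let $\calX=\{U\in H^\beta(\Rm^d):|y|U\in L^2\}$. This space embeds compactly in $L^2$, and $\calC_c^\infty$ is dense in it. For $b\in\Cm\setminus(-\infty,0]$, consider
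$$
A_b=\mathfrak a(-\Delta)^\beta+b|y|^2/2:\calX\to\calX^* .
$$
The operator $e^{-i\arg(b)/2}(A_b+1)$ is coercive. By the analytic Fredholm theorem, for fixed $\zeta\in\Cm$, the set of $b$ for which $\zeta b^\gamma$ is an eigenvalue of $A_b$ is either discrete or the whole slit plane. A dilation of $y$ shows that this set is invariant under $b\mapsto sb$ for $s>0$. It is therefore empty or the whole slit plane. So the eigenvalues of $A_b$ are $b^\gamma$ times those of $A_1$. In particular,
\begin{equation}\label{model}
\text{every eigenvalue of $A_{-i}$ has real part at least $\kappa_1$.}
\end{equation}
The Fourier transform turns $A_1$ into a Schr\"odinger operator with a radial confining potential. Its ground state is thus simple, and hence radial.

\paragraph{Step 2: the edge of the spectrum.}

\begin{lemma}\label{edge}
\leavevmode
\begin{itemize}
\item[(i)] Let $0<\kappa<\kappa_1$. For large $r$, $\|(H_r-z)^{-1}\|\le C_\kappa r^{-\gamma}$ on $\{\Re z\le\kappa r^\gamma\}$.
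\item[(ii)] As $b\to+\infty$, $\lim_{N\to\infty}E_{\{0,\dots,N\}}(b)\le(E+o(1))b^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, there are sequences $r\to\infty$, $z$ and $u$, whose index we omit, with
$$
\|u\|=1,\qquad\Re z\le\kappa r^\gamma,\qquad\|(H_r-z)u\|=o(r^\gamma).
$$
The numerical range gives $\Re z\ge-o(r^\gamma)$ and $|\Im z|\le r+o(r^\gamma)$. Replacing $u(k)$ by $\overline{u(-k)}$ if necessary, we may assume $\Im z\ge0$. Fix $M_0>1$ such that
\begin{equation}\label{M0}
c_0\Lambda(M_0r)>\kappa_1r^\gamma\qquad\text{for large }r.
\end{equation}
By Proposition \ref{propres}, condition \eqref{cond} must fail for $\rho=M_0r$. Hence $r-\Im z\le Cr^\gamma$. Along a subsequence, $r^{-\gamma}(z-ir)$ converges to some $\zeta$ with $\Re\zeta\le\kappa$.

Let $\ell=r^{-1/(2+2\beta)}$, so that $\ell^{-2\beta}=r\ell^2=r^\gamma$. Then
\begin{equation}\label{quasi}
\|(\ell^{2\beta}L-i\ell^{-2}W-\zeta)u\|\to0,\qquad\text{and so}\qquad\ell^{2\beta}\calQ(u)+\ell^{-2}\langle Wu,u\rangle\le C .
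\end{equation}
Let $k(y)$ be the image of $\ell y$ by the exponential map at the pole $k_1=1$, and let $U(y)=\ell^{d/2}u(k(y))$. Uniformly for $y\neq y'$ in any fixed ball, the density of $\ell^{-d}d\sigma$ tends to $1$, and
\begin{equation}\label{flat}
\ell^{-2}W(k(y))\to\frac{|y|^2}2,\qquad(\ell|y-y'|)^{d+2\beta}F(k(y)\cdot k(y'))\to2^{\beta+\frac d2}F_0 .
\end{equation}
By \eqref{quasi}, $U$ is bounded in $H^\beta$ of every ball, and the mass of $u$ outside the cap of radius $M\ell$ is at most $CM^{-2}$. A subsequence of $U$ therefore converges, weakly in $H^\beta$ and strongly in $L^2$ on every ball, to some $U_\infty$ of norm $1$. By Fatou's lemma, $U_\infty\in\calX$.

Let $\Phi\in\calC_c^\infty(\Rm^d)$, and define $\varphi$ on the sphere by $\varphi(k(y))=\ell^{-d/2}\Phi(y)$. The angles $\theta>M\ell$ contribute at most $C\ell^{2\beta}\nu((M\ell,\pi])\le CM^{-2\beta}$ to $\ell^{2\beta}\calQ(u,\varphi)$. The other angles involve only a fixed ball in $y$ and $y'$, where \eqref{flat} and weak convergence apply. Letting $\ell\to0$ and then $M\to\infty$, we get
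\begin{align*}
\ell^{2\beta}\calQ(u,\varphi)&\to\frac{2^{\beta+\frac d2}F_0}2\iint\frac{(U_\infty(y)-U_\infty(y'))\overline{(\Phi(y)-\Phi(y'))}}{|y-y'|^{d+2\beta}}\,dy\,dy'\\
&=\mathfrak a\int(-\Delta)^{\beta/2}U_\infty\,\overline{(-\Delta)^{\beta/2}\Phi}\,dy .
\end{align*}
Testing \eqref{quasi} against $\varphi$ now gives $A_{-i}U_\infty=\zeta U_\infty$. This contradicts \eqref{model}.

For (ii), take $\Phi$ radial and $\ell=b^{-1/(2+2\beta)}$. Then $\varphi$ is zonal. By the same computation, its Rayleigh quotient for $b^{-\gamma}(L+bW)$ tends to that of $\Phi$ for $A_1$, which can be made arbitrarily close to $E$. It remains to note that the partial sums of the expansion of $\varphi$ converge in the form norm.
\end{proof}

Proposition \ref{propup}(ii), with $n=0$, $\rho=M_0r$, $h=\Lambda(\rho)$ and $\lambda=\kappa r^\gamma$ for any $0<\kappa<\kappa_1$, now yields
\begin{equation}\label{xsharp}
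\liminf_{r\to\infty}\big(-r^{-\gamma}\log\|e^{-tH_r}\|\big)\ge\kappa_1 .
\end{equation}

\paragraph{Step 3: the upper bound on $\calN_t$.} Consider a sequence $(R,n)$ with $R+n\to\infty$, and let $b=\max(R,n^{\alpha/\gamma})$. From \eqref{exponents},
$$
\frac\alpha\gamma\Big(\gamma+\frac12\Big)=1+\beta,\qquad\alpha<2\beta<\frac\alpha\gamma .
$$
It suffices to prove the theorem along a subsequence. We may thus assume that
$$
R/b\to s_0\in[0,1],\qquad n^{1+\beta}b^{-\gamma-1/2}\to\vartheta\in[0,1],\qquad\max(s_0,\vartheta)=1 .
$$
For $s>0$, put
$$
g(s)=-b^{-\gamma}\log\|\Pi_ne^{-tH_{bs}}\|\ge0,\qquad G(s)=\kappa_1ts^\gamma+\kappa_2\vartheta s^{-1/2}.
$$
The function $g$ varies along the sequence, while $G$ is fixed. We extend $G$ to $[0,\infty]$ by continuity, allowing the value $+\infty$. The infimum in the theorem, divided by $b^\gamma$, converges to $G_*=\inf_{s>s_0}G(s)\in(0,\infty)$. By \eqref{defN}, we have to prove that
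\begin{equation}\label{goal}
\inf_{s>R/b}g(s)\to G_* .
\end{equation}

We claim that, for every positive sequence $\tilde s$ with a limit $s\in[0,\infty]$,
\begin{equation}\label{liminf}
\liminf g(\tilde s)\ge G(s).
\end{equation}
If $\vartheta=0$ or $s=\infty$, this follows from \eqref{xsharp} and $g\ge0$. Suppose then that $\vartheta>0$ and $s<\infty$, so that $b^\gamma\asymp n^\alpha$. We use Proposition \ref{propup}(ii) with
$$
r=b\tilde s,\qquad\rho=b\log n,\qquad h=n^{2\beta}/\log n .
$$
We take $\lambda=\kappa r^\gamma$ with $0<\kappa<\kappa_1$ if $s>0$, which Lemma \ref{edge} allows, and $\lambda=-1/t$ if $s=0$. We have $\Lambda(\rho)/b^\gamma\to\infty$ and $\log h=o(b^\gamma)$. Since $\alpha<2\beta$, we also have $h\geq\Lambda(\rho)$ and $\rho\Lambda(\rho)/h=o(b)$. Hence $r_*\le bs'$ eventually, for any fixed $s'>s$. Finally, $j_0(h)=o(n)$, $h=o(n^{2\beta})$ and $n^{2\beta}=o(b)$, so that
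$$
\calA_n(h,r_*)\ge\calA_n(h,bs')\sim\sum_{j<n}\sqrt{\frac{\mathfrak aj^{2\beta}}{bs'}}\sim\frac{\kappa_2\vartheta}{\sqrt{s'}}\,b^\gamma .
$$
The proposition gives $\liminf g(\tilde s)\ge\kappa ts^\gamma+\kappa_2\vartheta/\sqrt{s'}$. Letting $\kappa\to\kappa_1$ and $s'\to s$ proves \eqref{liminf}.

Applying \eqref{liminf} to convergent subsequences of almost minimizers, we see that the lower limit in \eqref{goal} is at least $G_*$.

\paragraph{Step 4: the lower bound on $\calN_t$ and conclusion.} By Lemma \ref{edge}(ii), we may choose $\calJ=\{0,\dots,N\}$, with $N\ge n$ varying along the sequence, such that $E_\calJ(b)\le(E+o(1))b^\gamma$. Fix an integer $M$ and let $n_i=\lfloor in/M\rfloor$. We apply \eqref{harnack} with $j=j'=n_i$ on the successive blocks $[n_{i-1},n_i]$. For every $l<n$, this gives
$$
v_l\le v_n\,(n+1)^{CM}\exp\Big(\sum_{i=1}^M(n_i-n_{i-1})\sqrt{2\omu_{n_i}/b}\Big).
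$$
We have $1\le n\max_{l<n}v_l^2+\|\Pi_nv\|^2$, $v_n\le\|\Pi_nv\|$ and $\log(n+1)=o(b^\gamma)$. Since $\omu_j\sim\mathfrak aj^{2\beta}$, it follows that
$$
\limsup\big(-b^{-\gamma}\log\|\Pi_nv\|\big)\le\sqrt{2\mathfrak a}\,\vartheta\,\frac1M\sum_{i=1}^M\Big(\frac iM\Big)^\beta .
$$
The right side tends to $\sqrt2\kappa_2\vartheta$ as $M\to\infty$. Lemmas \ref{poisson} and \ref{perron} now give
\begin{equation}\label{mass}
\limsup\int g\,dP\le tE+\sqrt2\,\kappa_2\vartheta=\int G\,dP .
\end{equation}
The equality holds because $\int s^a\,dP=1/\cos(\pi a/2)$ for $|a|<1$.

Let $I\subset(s_0,\infty)$ be a compact interval of positive length. By \eqref{liminf} and Fatou's lemma, $\liminf\int_{I^c}g\,dP\ge\int_{I^c}G\,dP$. Subtracting this from \eqref{mass}, we get $\limsup\int_Ig\,dP\le\int_IG\,dP$. Therefore
$$
\limsup\inf_{s>R/b}g(s)\le\limsup\inf_Ig\le\max_IG .
$$
The right side can be made arbitrarily close to $G_*$, which proves \eqref{goal}. The formula for $\varrho(t)$ follows from
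$$
\min_{r>0}\big(Ar^\gamma+Br^{-1/2}\big)=(1+2\gamma)A^{\frac1{1+2\gamma}}\Big(\frac B{2\gamma}\Big)^{\frac{2\gamma}{1+2\gamma}},
$$
with $A=\kappa_1t$ and $B=\kappa_2n^{1+\beta}$.\qed

\section{Proof of Theorem \ref{th3}}\label{proof3}

\paragraph{Step 1: bounds on derivatives.} For $0<s\le1/r$, integrate $ze^{-sz}(z-H_r)^{-1}$ over the boundary of $\{\Re z\ge-1/s,\ |\Im z|\le2/s\}$. This gives $\|H_re^{-sH_r}\|\le C/s$. As the semigroup is contractive, $\|H_re^{-sH_r}\|\le C(r+1/s)$ for all $s>0$, and so $\|H_r^je^{-sH_r}\|\le C^j(r+j/s)^j$.

We write $H_r^je^{-tH_r}=e^{-tH_r/2}H_r^je^{-tH_r/2}$, and decompose according to the degree $n$ and the shells $R<|\xi|\le R+1$. Since $\calN_t$ is nonincreasing in $t$, we obtain, for $t\ge t_0$,
\begin{multline}\label{deriv}
\big\|\partial_t^j|D_x|^m(-\Delta_d)^{l/2}f(t)\big\|\\
\le C^j\|f^0\|\sum_{R,n\in\Nm}\Big(R+1+\frac{2j}{t_0}\Big)^j(R+1)^m(n+d)^l\,\calN_{t_0/2}(R,n).
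\end{multline}

Under \eqref{hypker}, Theorem \ref{th2} gives $\calN_{t_0/2}(R,n)\le Ce^{-c(R^\gamma+n^\alpha)}$. Item (ii) then follows from \eqref{deriv} and the elementary bound $\sum_R(R+1)^me^{-cR^a}\le C^{1+m}(m!)^{1/a}$, used with $a=\gamma$ and $a=\alpha$.

Suppose next that $\mu_n/\log n\to\infty$. Then $\umu_n/\log n\to\infty$, and $\Psi(m)/\log m\to\infty$ by Lemma \ref{lemL}(i). As $m^2\Psi(m)\le m^4$ for large $m$, we also have $\Lambda(r)/\log r\to\infty$. Separating $r\ge n$ from $r<n$ in \eqref{defLambda} gives $\Theta_t(n)\ge\min(t\Lambda(n),\sqrt{n\Psi(n)})$. By Theorem \ref{th1}, $\calN_t(R,n)$ decays faster than any power of $R+n$. All the sums \eqref{deriv} therefore converge, and $f$ is smooth by Sobolev embedding.

\paragraph{Step 2: necessity of the condition in (i).} By Trotter's formula, $T_t$ is the strong limit of $(e^{-(t/N)k\cdot\nabla_x}e^{-(t/N)L})^N$. This has two consequences. The restriction of $f(t)$ to a ball $B$ depends only on $f^0$ in the $t$-neighborhood of $B$. Moreover, if $f^0(x,k)=u(k)$ in that neighborhood, then $f(t)=e^{-tL}u$ on $B$.

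Suppose that $\mu_{n_i}\le A\log n_i$ along an increasing sequence of positive integers. Let $u=\sum_{i\ge1}i^{-1}Y_{n_i}$, with zonal $Y_{n_i}$, and let $f^0=\one_{\{|x|<2\}}u(k)$. For $t<1$ and $|x|<1$ we have $f(t,x,\cdot)=e^{-tL}u$. Its coefficient on $Y_{n_i}$ is at least $n_i^{-1-A}$, so it is not smooth. This completes the proof of (i).

\paragraph{Step 3: optimality of the Gevrey orders.} Fix $D$, $s$, $B$ and $M$ as in (iii). The set of $f^0$ satisfying \eqref{locgev} is closed, convex and symmetric. If it has an interior point, it contains a ball centered at the origin, and then
$$
\|D^mT_tf^0\|_{L^2(B\times\Sm^d)}\le CM^m(m!)^s\|f^0\|\qquad\text{for all $f^0$ and all $m$}.
$$
By Step 2, the norm on the right may be taken over the $t$-neighborhood of $B$. We square the inequality and integrate over all translates of $B$. This gives $\|D^mT_t\|\le CM^m(m!)^s$.

If $D=\partial_{x_1}$, then $\|D^mT_t\|=\sup_rr^m\|e^{-tH_r}\|\ge R^m\calN_t(R,0)$. If $D=(-\Delta_d)^{1/2}$, then $\|D^mT_t\|\ge n^m\calN_t(0,n)$. Optimizing in $m$, we obtain respectively
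$$
\calN_t(R,0)\le Ce^{-cR^{1/s}}\quad\text{with }1/s>\gamma,\qquad\calN_t(0,n)\le Ce^{-cn^{1/s}}\quad\text{with }1/s>\alpha .
$$
Each contradicts Theorem \ref{th2}. The set is therefore nowhere dense. Countably many choices of $(D,s,B,M)$ cover all cases, and Baire's theorem gives (iii).\qed

\end{document}
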